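\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\D{\mathbb{D}}
\def\ep{\epsilon}
\def\Vol{{\rm Vol}}

\title{Ball packings of strangulated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that ECH capacities decide neither packing stability nor the Gromov width of domains in $\R^4$. First, we construct a bounded contractible domain whose ECH Weyl law has bounded error, and for which ECH capacities allow a full packing by any large number of equal balls, although no number of equal balls fills it. Second, we construct smooth star-shaped domains of arbitrarily small Gromov width whose ECH capacities all dominate those of the unit ball. The proofs are modelled on the strangulation and strain operations of Dardennes, Gutt and Zhang. We prove that whatever lies behind a thin neck can be exchanged for a thin spike, and deduce that balls cannot move volume through the neck.
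\end{abstract}

\maketitle

\section{Introduction}

The $k$-th packing number of a symplectic $4$-manifold $X$ of finite volume is
\[ p_k(X) := \sup\left\{ \frac{k \cdot \Vol(B(a))}{\Vol(X)} \,\bigg|\, \coprod_{i=1}^k B(a) \hookrightarrow X \right\}, \]
where $B(a) := \{z \in \C^2 \,|\, \pi|z|^2 \leq a\}$ has volume $a^2/2$, and $\hookrightarrow$ stands for a symplectic embedding. A connected $X$ has {\it packing stability} if $p_k(X)=1$ for all large $k$. The {\it Gromov width} $c_{\rm Gr}(X)$ is the supremum of all $a$ with $B(a) \hookrightarrow X$. By a {\it smooth star-shaped domain} we mean a compact domain in $\R^4 \simeq \C^2$ with smooth boundary transverse to the radial vector field.

\medskip

The standard obstructions to these embeddings are the ECH capacities $c_k(X)$ of \cite{Hut-Q}. For balls they have proved remarkably accurate. They decide all ball packing problems of ellipsoids and of convex toric domains \cite{McD, CG}, and they compute the Gromov width of concave and of monotone toric domains \cite{CCFHR, GHR}. They are known not to be sharp when the source is a polydisk \cite{HL, Hut-B}, and finer criteria for embeddings between toric domains are given in \cite{Hut-B, Coy, MST}.

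They also explain what is known about packing stability. This property holds for closed $4$-manifolds \cite{Bir, BHO} and, by a theorem of Edtmair \cite{Edt}, for compact $4$-manifolds with smooth boundary. As Edtmair shows, for smooth compact domains in $\R^4$ it implies that the error term
\[ e_k(X) := c_k(X) - 2\sqrt{k \Vol(X)} \]
of the ECH Weyl law is bounded. The first domains without packing stability are due to Cristofaro-Gardiner and Hind \cite{CH}, and the obstruction there is that $e_k \to -\infty$. See \cite{Edt} for examples with more regular boundary, and \cite{CMM} for packings by other shapes. To our knowledge, all failures of ball packing stability found so far come with an unbounded error term. This leaves the converse open: for connected domains $X \subset \R^4$, is it true that
\begin{equation} \label{question-1}
e_k(X) = O(1) \quad \Longrightarrow \quad \mbox{$X$ has packing stability?}
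\end{equation}
For a single ball, the corresponding question is whether the bound
\begin{equation} \label{question-2}
c_{\rm Gr}(X) \leq \inf_{k \geq 1} \frac{c_k(X)}{c_k(B(1))}
\end{equation}
is sharp for smooth star-shaped domains, at least up to a universal factor. Note that (\ref{question-2}) contains the volume constraint, as the limit $k \to \infty$.

\medskip

We answer both questions in the negative. Our main result concerns (\ref{question-1}).

\begin{thm} \label{thm-main-1}
There is a bounded, contractible, open set $X \subset \R^4$ with the following properties.
\begin{itemize}
\item[(i)] The sequence $e_k(X)$ is bounded.
\item[(ii)] If $k$ is sufficiently large and $k \cdot \Vol(B(a)) = \Vol(X)$, then
\[ c_j\left(\coprod_{i=1}^k B(a)\right) \leq c_j(X) \quad \mbox{for all $j \geq 0$}. \]
\item[(iii)] $p_k(X)<1$ for every $k \geq 1$.
\end{itemize}
\end{thm}

The idea comes from Dardennes, Gutt and Zhang \cite{DGZ}. They destroy the symplectic convexity of a toric domain by two operations of negligible volume. {\it Strain} attaches a long thin spike, which makes the Ruelle invariant large and keeps the minimal period bounded below. {\it Strangulation} pinches the domain, which creates a short closed characteristic and leaves the Ruelle invariant unchanged. By \cite{Hut-R}, for strictly convex or concave toric domains $e_k$ converges to minus one half of the Ruelle invariant. From this point of view the examples of \cite{CH}, which are unbounded concave toric domains, are infinitely strained. Our example is infinitely strangulated, with the difference that we pinch along $2$-spheres whereas \cite{DGZ} pinches along a $2$-torus.

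The proof uses both operations. In Section \ref{sec-strangulation} we show that an embedding into a strangulated domain splits into embeddings into its separate parts, each of them strained by a spike. The length of the spike cannot be controlled, but its width can. In Section \ref{sec-strain} we show that such a spike gives no room to balls, however long it is. Together these yield a separate volume constraint on each side of a neck (Proposition \ref{prop-volume}).

\begin{rmk}[Related to the symplectic camel]
To split an embedding we fill the neck by holomorphic discs of small area. This is the argument for the camel theorem \cite{EG, MT}, and cutting along such a filling is the way Eliashberg \cite{Eli} decomposes fillings of connected sums. What we add is the replacement of the far side by a spike, and the resulting constraint on volumes. The shape of $X$ is borrowed from the ``rooms and passages'' domains in the spectral theory of the Neumann Laplacian.
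\end{rmk}

The same domain resists fillings by other shapes. Write $E(a,b)$ for the ellipsoid with widths $a$ and $b$.

\begin{cor} \label{cor-ellipsoid}
Let $X$ be as in Theorem \ref{thm-main-1}. For all large $k$, the ellipsoid $E(a,ka)$ of volume $\Vol(X)$ satisfies $c_j(E(a,ka)) \leq c_j(X)$ for all $j$. However, for every compact connected symplectic $4$-manifold $Z$ with smooth boundary, the proportion of $X$ that a rescaled copy of $Z$ can fill is bounded away from $1$.
\end{cor}

\begin{proof}
By \cite{McD}, $E(a,ka)$ has the ECH capacities of $k$ copies of $B(a)$, so the first claim is (ii). By \cite[Theorem A]{Edt}, $p_k(Z)=1$ for some $k$, so the second claim follows from (iii).
\end{proof}

Applied to many copies of a domain with large systolic ratio, the same method shows that (\ref{question-2}) can be off by any factor.

\begin{thm} \label{thm-main-2}
For every $\ep>0$ there is a smooth star-shaped domain $X \subset \R^4$ such that
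\[ c_k(X) \geq c_k(B(1)) \,\,\,\mbox{for all $k$} \qquad \mbox{and} \qquad c_{\rm Gr}(X) \leq \ep. \]
\end{thm}

\begin{rmk}
By \cite{Edt}, the set in Theorem \ref{thm-main-1} cannot be the interior of a compact domain with smooth boundary. Our method needs thin necks, and we make no claim about the sharpness of (\ref{question-2}) for convex or dynamically convex domains.
\end{rmk}

\section{Strangulation} \label{sec-strangulation}

Write $z_j = x_j + iy_j$, and let $\omega$ and $J_0$ be the standard symplectic and complex structures on $\C^2$. Let $\ell := \{x_1 = 0, \, z_2 = 0\}$ be the $y_1$-axis. We denote by $N_r(P)$ the closed Euclidean $r$-neighborhood of a set $P$. An embedding of a compact set means an embedding of some neighborhood of it.

\begin{defn} \label{dfn-necklace}
A {\rm necklace} consists of numbers $-\infty = h_0 < h_1 < \dots < h_{n-1} < h_n = +\infty$, with $n \geq 2$, and compact sets $Y_1, \dots, Y_n \subset \R^4$, called {\rm beads}, such that
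\begin{itemize}
\item[(N1)] $Y_i$ lies in the slab $U_i := \{h_{i-1} < y_1 < h_i\}$, and $U_i \setminus (Y_i \cup \ell)$ is connected;
\item[(N2)] $x_1^2 + |z_2|^2 < \frac{1}{2}(y_1 - h_j)^2$ on every bead, for $1 \leq j \leq n-1$.
\end{itemize}
For $\delta>0$, the {\rm strangulated domain} $Y(\delta)$ is the interior of $Y_1 \cup \dots \cup Y_n \cup N_{\delta}(\ell)$.
\end{defn}

For a compact set $Z \subset \R^4$, let $Z_{\rho}$ be the set of points at distance at least $2\rho$ from $\R^4 \setminus Z$. This section is devoted to the following splitting result.

\begin{prop} \label{prop-split}
Fix a necklace. For each $i$, fix a compact convex set $V_i$ that meets $\ell$ and satisfies $Y_i \subset V_i \subset U_i$, and a compact set $E_i \subset V_i \setminus (Y_i \cup \ell)$. Then for every sufficiently small $\rho>0$ there is $\delta>0$ with the following property. If $Z \subset \R^4$ is compact and $Z \hookrightarrow Y(\delta)$, then $Z_{\rho}$ is a disjoint union of compact sets $Z^1, \dots, Z^n$ such that
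\[ Z^i \sqcup E_i \hookrightarrow N_{5\rho}(V_i \cup \ell) \qquad \mbox{for every $i$}. \]
\end{prop}

\begin{rmk}
If the beads are convex and meet $\ell$, one can take $V_i = Y_i$ and $E_i = \emptyset$. The proposition then assigns each component of $Z_{\rho}$ to one bead. In general, $E_i$ records that the room in $V_i \setminus Y_i$ is not used.
\end{rmk}

We need two classical theorems. The first is the filling theorem of Bedford--Gaveau, Gromov and Eliashberg \cite{BG, Gro, Eli}; see also \cite{Ye, GS}. Let $\D \subset \C$ be the closed unit disc.

\begin{thm} \label{thm-filling}
Let $(W,\omega)$ be a compact symplectic $4$-manifold, and let $J$ be a tame almost complex structure for which $\partial W$ is strictly $J$-convex and there is no non-constant $J$-holomorphic sphere. Let $S \subset \partial W$ be an embedded $2$-sphere with exactly two complex points $p_{\pm}$, both elliptic, near which $J$ is integrable. Then there is a smooth embedding $F: (-1,1) \times \D \to W$ such that each $F(\tau, \cdot)$ is $J$-holomorphic and sends ${\rm int}(\D)$ into ${\rm int}(W)$, the map $F$ sends $(-1,1) \times \partial \D$ diffeomorphically onto $S \setminus \{p_{\pm}\}$, and $F(\tau, \D)$ shrinks to $p_{\pm}$ as $\tau \to \pm 1$.
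\end{thm}

We call the discs $F(\tau, \D)$ the {\it leaves} of the filling. The second theorem is due to Gromov and McDuff; see \cite[Theorem 9.4.2]{MS}.

\begin{thm} \label{thm-R4}
Let $M$ be a connected symplectic $4$-manifold with $H_2(M;\Z)=0$. Let $K \subset M$ be compact, let $V \subset \R^4$ be compact and star-shaped, and let $\iota: \R^4 \setminus V \to M \setminus K$ be a symplectomorphism matching the ends at infinity. Then for every neighborhood $O$ of $K$ there is a symplectomorphism $M \to \R^4$ that equals $\iota^{-1}$ outside $O$.
\end{thm}

We also use the monotonicity inequality: a $J_0$-holomorphic curve that is proper in an open ball of radius $r$ and passes through its center has area at least $\pi r^2$.

\subsection{Walls through the necks}
Set $P := Y_1 \cup \dots \cup Y_n \cup \ell$, and $\Pi_j := \{y_1 = h_j\}$ for $1 \leq j \leq n-1$. From now on $\rho$ is so small that each $V_i$ has distance more than $5\rho$ from each $\Pi_j$. The next lemma moves the hyperplanes $\Pi_j$ out of the way of a given embedding.

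\begin{lemma} \label{lem-wall}
There is a universal constant $\kappa \in (0, \frac{1}{10})$ with the following property. If $\delta \leq \kappa \rho$ and $\phi: Z \hookrightarrow Y(\delta)$, then there are pairwise disjoint, properly embedded hypersurfaces $H_1, \dots, H_{n-1} \subset \R^4$ such that
\begin{itemize}
\item[(a)] $H_j$ is disjoint from $\phi(Z_{\rho})$;
\item[(b)] $H_j$ contains $\Pi_j^{\rm out} := \Pi_j \setminus \{|x_1|<\rho, \, |z_2|<2\rho\}$, and $H_j \setminus \Pi_j^{\rm out}$ is a bounded subset of $N_{3\rho}(P)$;
\item[(c)] there is a submersion $\tau: H_j \to \R$ with symplectic level sets such that $\tau = x_1$ on $\Pi_j^{\rm out}$ and $|\tau|<\rho$ elsewhere.
\end{itemize}
\end{lemma}

\begin{proof}
Choose an $\omega$-compatible $J$ on $\R^4$ that equals $\phi_*J_0$ on $\phi(Z)$ and equals $J_0$ outside a compact set $A$, where $\phi(Z) \subset A \subset Y(\delta)$.

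\medskip
\noindent {\it Step 1: a $J$-convex domain.} The functions
\[ \psi_j := x_1^2 + |z_2|^2 - \tfrac{1}{2}(y_1 - h_j)^2 - \rho^2 \qquad (1 \leq j \leq n-1) \]
are strictly plurisubharmonic for $J_0$. They are negative on $A$, by (N2) and since $\delta<\rho$. On the round sphere
\[ S_j := \Pi_j \cap \{x_1^2 + |z_2|^2 = \rho^2\} \]
we have $\psi_j = 0$, and $\psi_l<0$ for $l \neq j$. Let $\psi_0 := |z|^2 - R^2$, with $R$ so large that $\psi_0<0$ on $A$ and on all $S_j$. Let $\psi \geq \max_j \psi_j$ be a sufficiently fine regularized maximum of $\psi_0, \dots, \psi_{n-1}$. Then $\psi$ is smooth and strictly plurisubharmonic, it is negative on $A$, and it equals $\psi_j$ near $S_j$.

Zero is a regular value of $\psi$. Indeed, $d\psi$ is pointwise a convex combination of the $d\psi_j$, and off $\ell$ these are all positive on $x_1\partial_{x_1} + x_2 \partial_{x_2} + y_2 \partial_{y_2}$. Near a zero of $\psi$ on $\ell$ we have $\psi = \psi_0$, because there $\psi_j \leq -\rho^2/2$ for $j \geq 1$. Hence $W := \{\psi \leq 0\}$ is a compact domain with strictly $J$-convex boundary. Moreover $A \subset {\rm int}(W)$, $S_j \subset \partial W$, and $W \cap \Pi_j$ lies in the $3$-ball of $\Pi_j$ bounded by $S_j$.

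\medskip
\noindent {\it Step 2: the fillings.} The complex points of $S_j$ are the two poles $x_1 = \pm \rho$, and they are elliptic. Since $\omega$ is exact, Theorem \ref{thm-filling} gives a filling of each $S_j$. The boundary of a leaf is an embedded circle, so it bounds a region in $S_j$. On $S_j$ we have $\omega = dx_2 \wedge dy_2$, whose positive and negative parts both have mass $\pi\rho^2$. By Stokes' theorem,
\begin{equation} \label{area}
\mbox{every leaf has area at most $\pi\rho^2$.}
\end{equation}
By monotonicity, the leaves stay within distance $\rho$ of $A \cup S_j$, hence in $N_{2\rho}(P)$. Monotonicity applied to their preimages under $\phi$ shows that they miss $\phi(Z_{\rho})$.

The fillings of different spheres are disjoint. Indeed, two leaves from different fillings never meet on $\partial W$, so their intersection number does not depend on the choice of the leaves. It vanishes when one of them is close to a pole. Positivity of intersections gives the claim.

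\medskip
\noindent {\it Step 3: flat leaves.} Fix $j$ and write $S = S_j$. After a translation and a dilation we may assume that $h_j=0$, $\rho=1$ and $\delta \leq \kappa$. Then $A \cap \{|z_1| \leq 5\} \subset N_{\delta}(\ell)$.

On a leaf disjoint from $A$, the function $z_1$ is holomorphic and real on the boundary, hence constant. Such a leaf is therefore one of the discs
\[ D_c := \{z_1 = c, \, |z_2|^2 \leq 1 - c^2\}, \qquad c \in (-1,1). \]
This applies to the leaves near the poles. It also applies to the leaves near a leaf $D_c$ with $|c|>\delta$. So the set of $c \in (\delta,1)$ for which $D_c$ is a leaf is non-empty and open, and it is closed by continuity. The same holds on $(-1,-\delta)$. Thus every $D_c$ with $|c|>\delta$ is a leaf. We can then parametrize the leaves as $C_{\tau}$, $\tau \in (-1,1)$, in such a way that $C_{\tau} = D_{\tau}$ for $|\tau| \geq 2\delta$. For $|\tau| \leq 3\delta$, the circle $\partial C_{\tau}$ lies in the band $S \cap \{|x_1| \leq 3\delta\}$.

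\medskip
\noindent {\it Step 4: the other leaves near their boundary.} Apart from the poles, $W$ has no point with $z_1$ real and $|z_1| \geq 1$. Hence, with the principal branch of the square root, $z_1$ and
\[ w := \frac{z_2}{\sqrt{1 - z_1^2}} \]
are $J_0$-holomorphic coordinates on a neighborhood of $W$ minus the poles. In these coordinates, $S$ minus the poles is $\{z_1 \in (-1,1), \, |w|=1\}$.

Let $|\tau| \leq 3\delta$. A point with $|w| \geq \frac12$ and $2 \leq |z_1| \leq 4$ has $|z_2| \geq \frac{\sqrt{3}}{2}$, so the ball of radius $\frac34$ around it misses $A \cup S$. Since $2 \cdot \frac{9\pi}{16} > \pi$, monotonicity and (\ref{area}) show that $C_{\tau} \cap \{|w| \geq \frac12\}$ misses $\{|z_1| = r\}$ for at least one $r \in \{2,4\}$. With this $r$, put
\[ C' := C_{\tau} \cap \{|w| > \tfrac12, \, |z_1| < r\}. \]
On $N_{\delta}(\ell)$ we have $|1 - z_1^2| \geq 1 - \delta^2$, hence $|w|<\frac12$. So $C'$ misses $A$, and $w: C' \to \{|w|>\frac12\}$ is holomorphic. It is proper by the choice of $r$. It maps $\partial C_{\tau}$ to the unit circle with degree $\pm 1$, because $\partial C_{\tau}$ is embedded and separates the poles. It is not constant on any component of $C'$, since such a component would be compact and hence all of $C_{\tau}$.

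The number of preimages of a point, with multiplicity, is therefore constant on $\{|w|>1\}$ and on $\{\frac12<|w|<1\}$, and the two values differ by $1$. The first value is $0$, as $C_{\tau}$ is compact. So $w$ maps the interior of $C'$ biholomorphically onto the annulus, and $dw \neq 0$ along $\partial C_{\tau}$ by the Hopf lemma. In other words,
\[ C' = \{z_1 = f_{\tau}(w) \,|\, \tfrac12 < |w| \leq 1\}, \]
where $f_{\tau}$ is holomorphic and $|f_{\tau}|<4$. On the unit circle, $f_{\tau}$ is real and $|f_{\tau}| \leq 3\delta$. By Schwarz reflection, $f_{\tau}$ extends to $\{\frac12<|w|<2\}$ with $|f_{\tau}|<4$. The three circles theorem gives $|f_{\tau}| \leq \sqrt{12\delta}$ for $2^{-1/2} \leq |w| \leq 2^{1/2}$. By Cauchy's estimates,
\begin{equation} \label{C1}
\|f_{\tau}\|_{C^1(\{3/4 \leq |w| \leq 1\})} = O(\sqrt{\delta})
\end{equation}
with a universal constant.

By the inverse function theorem, $f_{\tau}(w)$ is smooth in $(\tau,w)$ for $|w|$ close to $1$. On the unit circle $\partial_{\tau} f_{\tau}$ is real, and it is non-zero because the circles $\partial C_{\tau}$ foliate the band. It equals $1$ for $|\tau| \geq 2\delta$, so it is positive. Hence ${\rm Re}\,\partial_{\tau} f_{\tau} > 0$ for $1 - \eta \leq |w| \leq 1$, if $\eta \in (0,\frac14)$ is small. This $\eta$ may depend on $\phi$.

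\medskip
\noindent {\it Step 5: extension of the leaves to planes.} Choose $\alpha: [1-\eta,1] \to [0,1]$ smooth, equal to $1$ near $1-\eta$ and to $0$ near $1$, with $|\alpha'| \leq 2/\eta$. Choose $\beta: [1,\infty) \to [0,1]$ smooth, equal to $1$ near $1$ and to $0$ on $[\frac32,\infty)$. For $|\tau| \leq 3\delta$, replace the graph of $f_{\tau}$ over $\{1-\eta \leq |w| \leq 1\}$ by the graph of
\[ g_{\tau}(w) := \begin{cases} \alpha(|w|) f_{\tau}(w) + (1 - \alpha(|w|)) f_{\tau}(w/|w|) & \mbox{if } 1-\eta \leq |w| \leq 1, \\ \beta(|w|) f_{\tau}(w/|w|) + (1 - \beta(|w|))\, \tau & \mbox{if } |w| \geq 1. \end{cases} \]
This turns $C_{\tau}$ into a plane, which is the complex line $\{z_1 = \tau\}$ when $2\delta \leq |\tau| \leq 3\delta$. For all real $\tau$ with $|\tau|>3\delta$ we take this complex line as well. Let $H_j$ be the union of all these planes.

For $1-\eta \leq |w| \leq 1$ we have $|f_{\tau}(w) - f_{\tau}(w/|w|)| = O(\eta\sqrt{\delta})$. With (\ref{C1}), this shows that the $C^1$-norm of $g_{\tau}$ is $O(\sqrt{\delta})$, independently of $\eta$. So the planes are symplectic once $\kappa$ is below a universal constant.

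Since ${\rm Re}\,\partial_{\tau} g_{\tau}>0$, the new graphs are disjoint and sweep out a smooth hypersurface. The pieces added along the boundaries of the leaves, together with the lines with $|\tau| \geq 1$, make up the part of $\Pi_j$ outside $S$. This part meets $W$ only in $S$. The pieces with $1-\eta \leq |w| \leq 1$ lie within distance $O(\eta)$ of the band. In a fixed small neighborhood of the band, the fillings consist only of the graphs of the $f_{\tau}$ and of flat leaves, and our modification preserves $w$. So for small $\eta$ it creates no intersection with the rest of the fillings, nor with $A$. Hence the $H_j$ are embedded and pairwise disjoint. Properties (a), (b) and (c) follow from Step 2 and the construction, after undoing the dilation.
\end{proof}

\subsection{Proof of Proposition \ref{prop-split}}
By (N1) and compactness of $E_i$, we can take $\rho$ so small that each point of $E_i$ is joined to infinity by a path in $U_i \setminus N_{3\rho}(P)$. Let $\delta := \kappa\rho$ and $\phi: Z \hookrightarrow Y(\delta)$, and apply Lemma \ref{lem-wall}.

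We first find a model for $H_j$. By (c), the characteristic line field of $H_j$ is spanned by a vector field $\xi$ with $d\tau(\xi)=1$. It equals $\partial_{x_1}$ on $\Pi_j^{\rm out}$, so it is complete. In particular, $H_j$ is diffeomorphic to $\R^3$. The levels $\{\tau = \pm 2\rho\}$ are complex lines with coordinate $z_2$. The flow of $\xi$ from one to the other is an area-preserving diffeomorphism of $\C$ supported in $\{|z_2| \leq 2\rho\}$. Every compactly supported area-preserving diffeomorphism of an open disc is generated by a compactly supported Hamiltonian. Hence there is a function $G_j(x_1,z_2)$, with compact support in $\{|x_1|<2\rho, \, |z_2|<3\rho\}$, such that the characteristics of
\[ \Gamma_j := \{y_1 = h_j + G_j(x_1,z_2)\} \]
induce the same map from $\{x_1 = -2\rho\}$ to $\{x_1 = 2\rho\}$. We have no bound on the size of $G_j$.

Define $\Psi_j: H_j \to \Gamma_j$ as follows. It sends each characteristic of $H_j$ to the characteristic of $\Gamma_j$ through the same point of $\Pi_j \cap \{x_1 = -2\rho\}$, and it satisfies $x_1 \circ \Psi_j = \tau$. On both hypersurfaces, $\omega$ is the pullback of $dx_2 \wedge dy_2$ under the projection to this line along characteristics. So $\Psi_j$ is a diffeomorphism preserving the restrictions of $\omega$. It is the identity on the part of $\Pi_j^{\rm out}$ where $|x_1| \geq 2\rho$ or $|z_2| \geq 3\rho$. By the neighborhood theorem for hypersurfaces, $\Psi_j$ extends to a symplectomorphism between neighborhoods of $H_j$ and $\Gamma_j$ that is the identity near $\Pi_j \setminus {\rm int}(N_{4\rho}(\ell))$.

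Each $H_j$ divides $\R^4$ into a lower and an upper side, which agree with $\{y_1<h_j\}$ and $\{y_1>h_j\}$ outside a compact set. Since $H_j$ is connected, the extension of $\Psi_j$ respects the sides. The $H_j$ are disjoint, so they cut $\R^4$ into closed regions $\Sigma_1, \dots, \Sigma_n$, where $\Sigma_i$ agrees with $\overline{U_i}$ outside a compact set. By (a), the compact sets
\[ Z^i := Z_{\rho} \cap \phi^{-1}(\Sigma_i) \]
form a partition of $Z_{\rho}$. By (b) and the choice of $\rho$, the set $E_i$ lies in the interior of $\Sigma_i$. It is also disjoint from $\phi(Z)$.

Now fix $i$. Glue to $\Sigma_i$ the region below $\Gamma_{i-1}$ by means of $\Psi_{i-1}$, and the region above $\Gamma_i$ by means of $\Psi_i$. (If $i=1$ or $i=n$, there is only one gluing.) The result is an abstract connected symplectic manifold $M$. All cuts and gluings are along copies of $\R^3$, so the Mayer--Vietoris sequence gives $H_2(\Sigma_i;\Z)=0$ and then $H_2(M;\Z)=0$.

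Let $\ell' \subset \ell$ be a compact segment meeting $V_i$, and set
\[ V := N_{4\rho}(V_i \cup \ell'). \]
This set is compact, and it is star-shaped with respect to any point $o \in V_i \cap \ell'$. Take $\ell'$ so long that $V$ contains
\begin{itemize}
\item the sets $\{|x_1| \leq 2\rho, \, |z_2| \leq 3\rho, \, |y_1 - h_j| \leq \max|G_j| + 5\rho\}$ for all $j$;
\item the intersections of $\overline{U_i}$ with $\phi(Z)$ and with all the sets $H_j \setminus \Pi_j^{\rm out}$.
\end{itemize}
The second condition can be met by (b), because the other beads have distance more than $5\rho$ from $U_i$.

We claim that $\overline{U_i} \setminus V \subset \Sigma_i$. Start at a point of $U_i \setminus V$ and follow the ray pointing away from $o$. If this ray leaves $U_i$, turn just before it does, and move away from $\ell$ with $y_1$ fixed. This path goes to infinity inside $U_i \setminus V$, so it meets no $H_j$. This proves the claim.

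Likewise, $\{y_1 \geq h_i\} \setminus V$ lies in the region above $\Gamma_i$, and $\{y_1 \leq h_{i-1}\} \setminus V$ lies in the region below $\Gamma_{i-1}$. The gluing maps are the identity near $\Pi_j \setminus V$. So the three inclusions fit together to a symplectic embedding $\iota: \R^4 \setminus V \to M$, and the complement $K$ of its image is compact. The set $\phi(Z^i) \sqcup E_i \subset \Sigma_i$ is disjoint from $\overline{U_i} \setminus V$, so it lies in $K$. By Theorem \ref{thm-R4}, $K$ embeds into every neighborhood of $V$, and in particular into $N_{5\rho}(V_i \cup \ell)$. \qed

\section{Strain revisited} \label{sec-strain}

In this section we remove the spike $\ell$ from the conclusion of Proposition \ref{prop-split}, at the level of volumes.

\begin{prop} \label{prop-volume}
Fix a necklace, and suppose that $\coprod_{l=1}^k B(a_l) \hookrightarrow Y(\delta)$ for every $\delta>0$. Then $\{1, \dots, k\}$ is a disjoint union of (possibly empty) sets $I_1, \dots, I_n$ with
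\[ \sum_{l \in I_i} \Vol(B(a_l)) \leq \Vol(Y_i) \qquad \mbox{for every $i$}. \]
\end{prop}

We recall what we need about ECH capacities from \cite{Hut-Q}. They are monotone under symplectic embeddings, and they scale linearly with the symplectic form. For an open set, $c_k$ is the supremum of $c_k$ over the Liouville domains embedded in it. Moreover,
\begin{equation} \label{union}
c_k\left(\coprod_i X_i\right) \geq \sum_i c_{k_i}(X_i) \qquad \mbox{whenever } \sum_i k_i \leq k,
\end{equation}
and for a finite union of Liouville domains equality holds for some choice of the $k_i$. For balls and for polydisks $P(a,b)$,
\begin{align}
c_k(B(a)) &= a \cdot \max\{d \in \Z_{\geq 0} \,|\, d^2 + d \leq 2k\}, \label{ball} \\
c_k(P(a,b)) &= \min\{am + bm' \,|\, m,m' \in \Z_{\geq 0}, \, (m+1)(m'+1) \geq k+1\}. \label{polydisk}
\end{align}
For a finite union of balls, $c_k^2/4k$ converges to the volume. For a smooth star-shaped domain, $c_1$ is at least the minimal action of a closed characteristic. Finally, by \cite[Theorem 1.4]{CCFHR}, a concave toric domain has the ECH capacities of the union of the balls in its weight expansion.

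The next lemma says that a thin strain is useless for packing, even if its volume is large. A related estimate on weights underlies the examples of \cite{CH}. Filling the complement by balls is the device used for the volume property in \cite{Hut-Q}.

\begin{lemma} \label{lem-strain}
Let $\mathcal B$ be a finite disjoint union of balls and let $V \subset \R^4$ be compact. If $\mathcal B \hookrightarrow N_r(V \cup \ell)$ for every $r>0$, then $\Vol(\mathcal B) \leq \Vol(V)$.
\end{lemma}

\begin{proof}
Choose $a$ with $V \subset {\rm int}(B(a))$, and let $\mathcal B'$ be any finite disjoint union of closed round balls in ${\rm int}(B(a)) \setminus (V \cup \ell)$. For small $r$, the set $\mathcal B'$ misses $N_r(V \cup \ell)$. Hence, for every $\ep \in (0,\frac{a}{2})$,
\[ \mathcal B \sqcup \mathcal B' \hookrightarrow {\rm int}(B(a)) \cup \{\pi|z_2|^2 < \ep\}. \]
Now strain $B(a)$ as in \cite{DGZ}: add to its image under the moment map $(\pi|z_1|^2, \pi|z_2|^2)$ the triangle with vertices
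\[ (0,0), \qquad (a - 2\ep, 2\ep), \qquad (a + 2m\ep, 0), \]
where $m$ is a positive integer. We obtain a concave toric domain $\widehat{B}$ whose weights are $a$ and $m$ copies of $2\ep$. The image of $\mathcal B \sqcup \mathcal B'$ is compact, so it lies in the interior of $\widehat{B}$ for large $m$. By (\ref{ball}) we have $c_j(B(2\ep)) \leq 2\ep j$, and therefore
\[ c_k(\mathcal B \sqcup \mathcal B') \leq c_k(\widehat{B}) \leq c_k(B(a)) + 2\ep k. \]
The right hand side does not depend on $m$. Letting $\ep \to 0$, we get
\begin{equation} \label{no-spike}
c_k(\mathcal B \sqcup \mathcal B') \leq c_k(B(a)) \qquad \mbox{for all $k$}.
\end{equation}
Letting $k \to \infty$ gives $\Vol(\mathcal B) + \Vol(\mathcal B') \leq \Vol(B(a))$. By Vitali's covering theorem, $\Vol(\mathcal B')$ can be taken arbitrarily close to $\Vol(B(a)) - \Vol(V)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-volume}]
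Fix $\eta \in (0,1)$. Choose sets $V_i$ as in Proposition \ref{prop-split}. Let $E_i \subset V_i \setminus (Y_i \cup \ell)$ be a finite disjoint union of closed round balls with
\[ \Vol(E_i) \geq \Vol(V_i) - \Vol(Y_i) - \eta. \]
Let $Z \subset \R^4$ be a union of disjoint translates of the $B(a_l)$. For small $\rho$, the components of $Z_{\rho}$ are balls of capacity at least $(1-\eta)a_l$, and each of them lies in exactly one $Z^i$. This defines a partition of $\{1, \dots, k\}$. There are finitely many partitions, so one of them, say $I_1, \dots, I_n$, occurs along a sequence $\rho \to 0$. Then
\[ E_i \sqcup \coprod_{l \in I_i} B((1-\eta)a_l) \hookrightarrow N_r(V_i \cup \ell) \qquad \mbox{for every $r>0$}. \]
By Lemma \ref{lem-strain},
\[ (1-\eta)^2 \sum_{l \in I_i} \Vol(B(a_l)) \leq \Vol(V_i) - \Vol(E_i) \leq \Vol(Y_i) + \eta. \]
Again one partition occurs along a sequence $\eta \to 0$, and it has the required property.
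\end{proof}

\begin{rmk}
Here is the simplest instance of the phenomenon. Take as beads two translates of $B(1)$, centered on $\ell$ and far apart, and let $\frac12 < a \leq \frac23$. If $d_1 \geq d_2 \geq d_3 \geq 0$, then $a(d_1+d_2+d_3) \leq d_1 + d_2$. So ECH capacities allow three copies of $B(a)$ in every $Y(\delta)$. If such embeddings existed for all $\delta$, two of the balls would be assigned to the same bead, and (\ref{no-spike}) with $k=2$ would give $2a \leq 1$.
\end{rmk}

\section{Proof of Theorem \ref{thm-main-1}} \label{sec-proof-main}

In this section we write $\R^4 = \R^3 \times \R$, with coordinates $(x_1,x_2,y_2)$ on the first factor and $y_1$ on the second. For $i \geq 0$ put $s_i := 2^{-i}$. Given numbers $0<\delta_i \leq s_{i+1}$, define rooms and passages by
\begin{align*}
R_i &:= (-s_i,s_i)^3 \times (-21s_i, -19s_i), \\
T_i &:= (-\delta_i,\delta_i)^3 \times [-19s_i, -21s_{i+1}],
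\end{align*}
and let
\[ X := \bigcup_{i \geq 0} (R_i \cup T_i). \]
The set $X$ is open and bounded. It deformation retracts onto an interval of $\ell$, so it is contractible. All rooms and passages of index at least $i$ lie in the box
\[ Q_i := [-s_i,s_i]^3 \times [-21s_i, 0]. \]
We first choose the $\delta_i$ so that (iii) holds. Then we show that (i) and (ii) hold for every choice.

\subsection{Step one: packing numbers}
Set $\delta_0 := s_1$. Let $k \geq 1$, and suppose that $\delta_0, \dots, \delta_{k-1}$ have been chosen. Consider
\[ Y_1 := \overline{R_0 \cup T_0 \cup \dots \cup T_{k-1} \cup R_k}, \qquad Y_2 := Q_{k+1}, \qquad h_1 := -15s_k. \]
This is a necklace. Indeed, (N1) holds because from any point outside $Y_i \cup \ell$ one can move away from $\ell$ with $y_1$ fixed. For (N2), each box in $Y_1$ or $Y_2$ with cross-section $[-s,s]^3$ has distance at least $4s$ from $\{y_1 = h_1\}$, and $3s^2 < \frac12 (4s)^2$.

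Define $a_k$ by
\[ k \cdot \Vol(B(a_k)) = \Vol(Y_1) + \tfrac12 \Vol(R_{k+1}). \]
Since $\Vol(Y_1) \geq \Vol(R_0) = 16$, we have
\[ \Vol(B(a_k)) > \frac{16}{k} > \frac{168}{16^{k+1}} = \Vol(Y_2). \]
Thus one copy of $B(a_k)$ has more volume than $Y_2$, and $k$ copies have more volume than $Y_1$. By Proposition \ref{prop-volume}, there is $\delta>0$ such that $k$ copies of $B(a_k)$ do not embed into $Y(\delta)$. Set $\delta_k := \min\{\delta/2, \, s_{k+1}\}$.

Whatever the later choices are, we have $X \subset Y(\delta)$ and $\Vol(X) \geq \Vol(Y_1) + \Vol(R_{k+1})$. Therefore
\[ p_k(X) \leq \frac{k \cdot \Vol(B(a_k))}{\Vol(X)} < 1, \]
which is (iii).

\subsection{Step two: ECH capacities}
An open box with sides parallel to the axes is symplectomorphic to the interior of a polydisk. From (\ref{polydisk}) we obtain
\begin{equation} \label{polydisk-bound}
2\sqrt{ab(k+1)} - (a+b) \leq c_k(P(a,b)) \leq 2\sqrt{abk}.
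\end{equation}
The first inequality is the AM--GM inequality for $a(m+1)$ and $b(m'+1)$. For the second, take $m = \lfloor \sqrt{kb/a} \rfloor$ and $m' = \lfloor \sqrt{ka/b} \rfloor$. The loss $a+b$ is the value that the formula of \cite{DGZ} assigns to the Ruelle invariant of $P(a,b)$.

Suppose that an open set $O$ of volume $v \in (0,\infty)$ contains disjoint open polydisks with widths $(u_l, u'_l)$ and total volume $v$, and that $\sigma := \sum_l (u_l + u'_l)$ is finite. Apply (\ref{union}) and (\ref{polydisk-bound}) to finite subfamilies, with $k_l := \lfloor k u_l u'_l / v \rfloor$. In the limit this gives
\begin{equation} \label{lower}
c_k(O) \geq \sum_l \left( 2u_l u'_l \sqrt{k/v} - u_l - u'_l \right) = 2\sqrt{kv} - \sigma.
\end{equation}
The boxes $R_i$ and $T_i$ have sides at most $21s_i$, and $\sum_i s_i^2 < \infty$. So (\ref{lower}) holds for $X$, with $v := \Vol(X)$ and some finite $\sigma$.

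Let $X' := {\rm int}(Q_0) \setminus \overline{X}$, and let $v'$ be its volume, so that $v + v' = \Vol(Q_0)$. Up to a null set, $Q_i \setminus (Q_{i+1} \cup R_i \cup T_i)$ is a union of disjoint boxes with sides at most $21s_i$, and their number is bounded independently of $i$. So (\ref{lower}) also holds for $X'$, with some finite $\sigma'$. Take $l := \lceil kv'/v \rceil$. By (\ref{union}) and (\ref{polydisk-bound}),
\begin{align*}
c_k(X) &\leq c_{k+l}(Q_0) - c_l(X') \\
&\leq 2\sqrt{(k+l)(v+v')} - 2\sqrt{lv'} + \sigma' \\
&\leq 2(v+v')\sqrt{k/v} + 2\sqrt{v+v'} - 2v'\sqrt{k/v} + \sigma' \\
&= 2\sqrt{kv} + 2\sqrt{v+v'} + \sigma'.
\end{align*}
Together with (\ref{lower}), this proves (i).

For (ii), let $ka^2/2 = v$. The case $j=0$ is trivial, so let $j \geq 1$, and denote by $c$ the $j$-th ECH capacity of $k$ copies of $B(a)$. By (\ref{union}) and (\ref{ball}), we have $c = a\sum_{i=1}^k d_i$ for some integers $d_i \geq 0$ with $\sum_i (d_i^2 + d_i) \leq 2j$. The Cauchy--Schwarz inequality gives $\sum_i d_i^2 \geq c^2/(ka^2) = c^2/(2v)$. Hence
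\[ c^2 + \frac{2v}{a}\, c \leq 4vj. \]
On the other hand, by (\ref{lower}) and $c_j(X) \geq c_1(X) > 0$,
\[ 4vj \leq (c_j(X) + \sigma)^2 \leq c_j(X)^2 + \left(2\sigma + \frac{\sigma^2}{c_1(X)}\right) c_j(X). \]
For large $k$ we have $2v/a \geq 2\sigma + \sigma^2/c_1(X)$, a condition that does not involve $j$. Then $c \leq c_j(X)$ for all $j$. This proves (ii), and with it Theorem \ref{thm-main-1}. \qed

\section{Estimate of the Gromov width} \label{sec-width}

For Theorem \ref{thm-main-2} we need a bead whose first ECH capacity is large compared with its volume. By Abbondandolo, Bramham, Hryniewicz and Salom\~ao \cite{ABHS}, the systolic ratio is unbounded on contact forms defining the standard contact structure of $S^3$. Equivalently, there are smooth star-shaped domains $Y$ of arbitrarily small volume on whose boundary all closed characteristics have action at least $1$. Such a domain has $c_1(Y) \geq 1$. Its higher ECH capacities detect the small volume, but this information is lost when we take many copies.

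\begin{lemma} \label{lem-copies}
Let $Y$ be a smooth star-shaped domain with $c_1(Y) \geq 1$. If $n$ is sufficiently large, then $c_k\left(\coprod_{i=1}^n Y\right) \geq c_k(B(1))$ for all $k$.
\end{lemma}

\begin{proof}
By (\ref{ball}), $c_k(B(1)) \leq \min\{k, \sqrt{2k}\}$. If $k \leq n$, then (\ref{union}) gives $c_k(\coprod_{i=1}^n Y) \geq k \, c_1(Y) \geq k$. Since $Y$ contains a ball, there is $\gamma>0$ with $c_j(Y) \geq \gamma\sqrt{j}$ for all $j$. If $k>n$, then $\lfloor k/n \rfloor \geq k/(2n)$, and so
\[ c_k\left(\coprod_{i=1}^n Y\right) \geq n \, c_{\lfloor k/n \rfloor}(Y) \geq \gamma \sqrt{nk/2}. \]
This is at least $\sqrt{2k}$ when $n \geq 4/\gamma^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main-2}]
Choose $Y$ as above, with $c_1(Y) \geq 1$ and $\Vol(2Y) < \Vol(B(\ep))$, where $2Y$ is the dilate of $Y$. Choose $n \geq 2$ as in Lemma \ref{lem-copies}. Let $o_1, \dots, o_n \in \ell$ be far apart and ordered by $y_1$, and let $h_i$ be the $y_1$-coordinate of the midpoint of $o_i$ and $o_{i+1}$. Then the beads $Y_i := o_i + 2Y$ form a necklace. Each bead has less volume than $B(\ep)$. By Proposition \ref{prop-volume} with $k=1$, there is $\delta>0$ such that $B(\ep)$ does not embed into $Y(\delta)$.

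The domains $o_i + Y$ lie in the open set $Y(\delta)$. Consecutive ones are joined by segments of $\ell$, which are isotropic and transverse to their boundaries. Attach Weinstein $1$-handles \cite{Wei} with these segments as cores. The handles can be taken arbitrarily thin, so by the isotropic neighborhood theorem the resulting Liouville domain $X$ embeds into $Y(\delta)$. Therefore
\[ c_{\rm Gr}(X) \leq \ep \qquad \mbox{and} \qquad c_k(X) \geq c_k\left(\coprod_{i=1}^n Y\right) \geq c_k(B(1)) \,\,\,\mbox{for all $k$}. \]

It remains to realize $X$ as a star-shaped domain. Its boundary is a contact connected sum of standard contact $3$-spheres, hence it is the standard contact $3$-sphere. So $\partial X$ is strictly contactomorphic to the boundary of a smooth star-shaped domain $X^*$. The Liouville flows extend this identification to a symplectomorphism $\iota$ from $\R^4 \setminus \frac12 X^*$ onto the complement of a compact set $K \subset {\rm int}(X)$ in the completion of $X$. Since $X$ is contractible, Theorem \ref{thm-R4} applies with $O = {\rm int}(X)$. It gives a symplectomorphism from $X$ onto $X^*$, so $X^*$ is the required domain.
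\end{proof}

\begin{thebibliography}{99}

\bibitem{ABHS} A. Abbondandolo, B. Bramham, U. Hryniewicz and P. Salom\~ao, \emph{Sharp systolic inequalities for Reeb flows on the three-sphere}, Invent. Math. \textbf{211} (2018).

\bibitem{BG} E. Bedford and B. Gaveau, \emph{Envelopes of holomorphy of certain $2$-spheres in $\C^2$}, Amer. J. Math. \textbf{105} (1983).

\bibitem{Bir} P. Biran, \emph{A stability property of symplectic packing}, Invent. Math. \textbf{136} (1999).

\bibitem{BHO} O. Buse, R. Hind and E. Opshtein, \emph{Packing stability for symplectic $4$-manifolds}, Trans. Amer. Math. Soc. \textbf{368} (2016).

\bibitem{CCFHR} K. Choi, D. Cristofaro-Gardiner, D. Frenkel, M. Hutchings and V. G. B. Ramos, \emph{Symplectic embeddings into four-dimensional concave toric domains}, J. Topol. \textbf{7} (2014).

\bibitem{Coy} T. Coyne, \emph{Obstructions in symplectic embedding problems for four-dimensional convex toric domains}, arXiv:2610.07530.

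\bibitem{CG} D. Cristofaro-Gardiner, \emph{Symplectic embeddings from concave toric domains into convex ones}, J. Differential Geom. \textbf{112} (2019).

\bibitem{CH} D. Cristofaro-Gardiner and R. Hind, \emph{Boundaries of open symplectic manifolds and the failure of packing stability}, J. Eur. Math. Soc., doi:10.4171/jems/1707; arXiv:2307.01140.

\bibitem{CMM} D. Cristofaro-Gardiner, N. Magill and D. McDuff, \emph{Curvy points, the perimeter, and the complexity of convex toric domains}, arXiv:2506.23498.

\bibitem{DGZ} J. Dardennes, J. Gutt and J. Zhang, \emph{Symplectic non-convexity of toric domains}, arXiv:2203.05448.

\bibitem{Edt} O. Edtmair, \emph{Packing stability and the subleading asymptotics of symplectic Weyl laws}, arXiv:2509.15390.

\bibitem{Eli} Y. Eliashberg, \emph{Filling by holomorphic discs and its applications}, Geometry of low-dimensional manifolds, 2, London Math. Soc. Lecture Note Ser. \textbf{151}, 1990.

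\bibitem{EG} Y. Eliashberg and M. Gromov, \emph{Convex symplectic manifolds}, Proc. Sympos. Pure Math. \textbf{52}, Part 2, 1991.

\bibitem{GS} H. Gaussier and A. Sukhov, \emph{Levi-flat filling of real two-spheres in symplectic manifolds (I)}, Ann. Fac. Sci. Toulouse Math. \textbf{20} (2011).

\bibitem{Gro} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985).

\bibitem{GHR} J. Gutt, M. Hutchings and V. G. B. Ramos, \emph{Examples around the strong Viterbo conjecture}, J. Fixed Point Theory Appl. \textbf{24} (2022).

\bibitem{HL} R. Hind and S. Lisi, \emph{Symplectic embeddings of polydisks}, Selecta Math. \textbf{21} (2015).

\bibitem{Hut-Q} M. Hutchings, \emph{Quantitative embedded contact homology}, J. Differential Geom. \textbf{88} (2011).

\bibitem{Hut-B} M. Hutchings, \emph{Beyond ECH capacities}, Geom. Topol. \textbf{20} (2016).

\bibitem{Hut-R} M. Hutchings, \emph{ECH capacities and the Ruelle invariant}, J. Fixed Point Theory Appl. \textbf{24} (2022).

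\bibitem{McD} D. McDuff, \emph{The Hofer conjecture on embedding symplectic ellipsoids}, J. Differential Geom. \textbf{88} (2011).

\bibitem{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem{MT} D. McDuff and L. Traynor, \emph{The $4$-dimensional symplectic camel and related results}, Symplectic geometry, London Math. Soc. Lecture Note Ser. \textbf{192}, 1993.

\bibitem{MST} M. Miranda, P. A. S. Salom\~ao and J. Trejos, \emph{Obstruction to symplectic embeddings between toric domains}, arXiv:2608.27905.

\bibitem{Wei} A. Weinstein, \emph{Contact surgery and symplectic handlebodies}, Hokkaido Math. J. \textbf{20} (1991).

\bibitem{Ye} R. Ye, \emph{Filling by holomorphic curves in symplectic $4$-manifolds}, Trans. Amer. Math. Soc. \textbf{350} (1998).

\end{thebibliography}

\end{document}
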